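\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\demo}{\noindent{\it Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Twisted and toroidal minimal affinizations]{Minimal affinizations for twisted quantum affine algebras and quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Chari's classification problem for minimal affinizations, for all highest weights, over every twisted quantum affine algebra and over the quantum toroidal algebra of $\mathfrak{gl}_n$ ($n\geq 3$) with generic parameters. In the twisted case the minimal affinization is unique up to equivalence. In the toroidal case there are as many classes as nodes in the support of the weight, except when the support consists of two adjacent nodes, where there is one. As an application, in twisted type $A$ and in the toroidal case all minimal affinizations are thin and special, and we give their characters.
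\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $q$ denotes a nonzero complex number of infinite multiplicative order.

A quantum affine algebra contains a quantum group of finite type. Outside type $A$, a simple module $V$ of this quantum group rarely extends to the larger algebra, and one has to add simple modules of lower highest weight. Chari \cite{C} introduced a partial order on the ways of doing this. Its minimal elements are the minimal affinizations of $V$. They generalize evaluation modules and Kirillov-Reshetikhin modules, and they are natural spaces of states for solvable lattice models.

For untwisted algebras, Chari and Pressley classified the minimal affinizations in types $A$, $B$, $C$, $F$, $G$, and for most weights in types $D$ and $E$ \cite{C,CP1,CP2,CP3}. Their structure has been studied at length since then, for example in \cite{H2,Mo,Na}.

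The same question makes sense for twisted quantum affine algebras, and for quantum toroidal algebras, where the smaller algebra is the horizontal quantum affine algebra. Many individual modules are well understood there: twisted Kirillov-Reshetikhin modules \cite{H3}, and toroidal modules with bases of plane partitions \cite{FJMM,FM}. To our knowledge, however, the minimal affinizations have not been classified in either setting.

In the present paper we give this classification. For a twisted algebra every weight has exactly one class of minimal affinizations (Theorem \ref{twisted}). For the toroidal algebra of $\mathfrak{gl}_n$ with generic parameters, uniqueness fails although the Dynkin diagram has no branch node. A weight supported on $s$ nodes has $s$ classes, one for each way of cutting the cycle between two consecutive nodes of the support. The only exception is a support made of two adjacent nodes, which gives one class (Theorem \ref{toroidal}).

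We treat both families together, as quotients of a simply-laced diagram by an automorphism. The proof has two steps. First we compare characters with those of the unfolded diagram (Proposition \ref{fold}). This does not reduce the problem to the untwisted one, because affinizations of a single weight unfold to modules with many different highest weights, infinitely many in the toroidal case. The second step determines which unfoldings can be minimal, using weights in which each simple root occurs at most once.

Several ingredients come from earlier work. The comparison of twisted and untwisted $q$-characters goes back to \cite{H3} and is studied in \cite{FQ,NW}; we claim no novelty for the twisted case of Proposition \ref{fold}. The relation between toroidal algebras and type $A_\infty$ appears in \cite{H4}. We include one proof covering both cases. It uses residue pairings of the kind familiar from shuffle algebras \cite{N}. The device of rescaling the spectral parameters on one part of the diagram is taken from \cite{CP2} and \cite[Section 6.4]{H2}.

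The paper is arranged as follows. Section \ref{back} presents the algebras and their modules. Section \ref{main} recalls Chari's order and states the results. Section \ref{prel} computes the weight multiplicities that we need, and Section \ref{proofs} proves the two theorems. Section \ref{appl} contains applications and lists the cases that we do not treat.

\section{Background}\label{back}

\subsection{Diagrams with an automorphism}

Let $\Delta$ be a simply-laced Dynkin diagram with Cartan matrix $(C_{j,k})$. Let $\sigma$ be an automorphism of $\Delta$, let $G=\langle\sigma\rangle$, and let $\omega\in\CC^*$. We consider three cases.
\begin{itemize}
\item \emph{Untwisted}: $\Delta$ is of finite type, $\sigma=1$ and $\omega=1$.
\item \emph{Twisted}: $\Delta$ is of finite type, $\sigma$ has order $r\in\{2,3\}$, and $\omega$ is a primitive $r$-th root of unity.
\item \emph{Toroidal}: $\Delta=\ZZ$ is of type $A_\infty$, $\sigma(j)=j+n$ with $n\geq 3$, and $\omega=d^n$. We assume that $q^ad^b\neq 1$ for all $(a,b)\in\ZZ^2\setminus\{(0,0)\}$.
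\end{itemize}
In all cases
\begin{equation}\label{generic}
\sigma^k\neq 1\quad\Longrightarrow\quad \omega^k\notin q^{\ZZ}.
\end{equation}

Let $I=\Delta/G$. Two distinct orbits are adjacent if they contain adjacent nodes. The graph $I$ is a path in the twisted case and a cycle in the toroidal case. Paths never repeat a node. By inspection of the diagrams, every path of $I$ lifts to a path of $\Delta$, and the lift is unique up to $G$.

The group $G$ acts freely on $\tilde X=\Delta\times\CC^*$ by $\sigma(j,z)=(\sigma(j),\omega z)$. We call $z$ the \emph{parameter} of the point $(j,z)$. Let $\rho:\tilde X\to X=\tilde X/G$ be the quotient map. The curve $X$ has one component $X_i\simeq\CC^*$ for each $i\in I$. Rescaling the parameter defines an action of $\CC^*$ on $X$, which is transitive on each component.

For $y=(j,z)$ and $y'=(k,w)$ put
$$\zeta(y,y')=\frac{q^{C_{j,k}}z-w}{z-w},\qquad
\tilde g(y,y')=\frac{\zeta(y,y')}{\zeta(y',y)},\qquad
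g(y,y')=\prod_{\gamma\in G}\tilde g(\gamma y,y').$$
On each component only finitely many factors differ from $1$. So $g$ is a rational function on $X\times X$.

\subsection{The algebras}

The algebra $\U$ is generated by the coefficients of series
$$x_j^\pm(z)=\sum_{l\in\ZZ}x^\pm_{j,l}z^{-l},\qquad
\phi_j^\pm(z)=\sum_{l\geq 0}\phi^\pm_{j,\pm l}z^{\mp l}\qquad(j\in\Delta).$$
We write them as $x^\pm(y)$ and $\phi^\pm(y)$ with $y=(j,z)$. They are invariant under $y\mapsto\sigma y$, so we may regard $y$ as a point of $X$. For a regular function $f$ on $X_i$, let $x^\pm(f)$ be the constant term of $f(y)x^\pm(y)$.

We use only the following relations. The coefficients of the $\phi^\pm$ commute, and
\begin{equation}\label{rel1}
\phi^\epsilon(y)\,x^\pm(y')=g(y,y')^{\pm1}\,x^\pm(y')\,\phi^\epsilon(y).
\end{equation}
Here $g$ is expanded at $z=\infty$ if $\epsilon=+$ and at $z=0$ if $\epsilon=-$. For $f,f'$ regular on the same component $X_i$,
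\begin{equation}\label{rel2}
[x^+(f'),x^-(f)]=\kappa_i\cdot\text{(constant term of $f'f(\phi^+-\phi^-)$)},
\end{equation}
where $\kappa_i\in\CC^*$. For different components the commutator is zero. The remaining relations can be found in the references below.

In the untwisted and twisted cases, $\U$ is the quantum loop algebra in Drinfeld's realization \cite{D,CP4,H3}. In the toroidal case, the series $x_j^\pm(d^jz)$ and $\phi_j^\pm(d^jz)$ are $n$-periodic in $j$. They are the usual generators of the quantum toroidal algebra of $\mathfrak{gl}_n$, with the central element $C$ of \cite{FJMM,FM} set to $1$.

The zero modes define an action of a quantum group $\U_q(\Glie_0)$ on every $\U$-module. The Lie algebra $\Glie_0$ is of type $C_n$, $B_n$, $B_n$, $F_4$, $G_2$ for $\U$ of type $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ respectively. In the toroidal case $\Glie_0=\widehat{\mathfrak{sl}}_n$. We denote its simple roots by $\alpha_i$ ($i\in I$) and put $Q^+=\sum_i\ZZ_{\geq0}\alpha_i$. For $J\subset I$ we write $\alpha_J=\sum_{i\in J}\alpha_i$.

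\subsection{Monomials and characters}

For $(j,a)\in\tilde X$, let $Y_{j,a}$ be the rational function on $\tilde X$ which equals $(qz-a)/(z-qa)$ on $\{j\}\times\CC^*$ and $1$ elsewhere. For $y\in X$ put $Y_y=\prod_{\tilde y\in\rho^{-1}(y)}Y_{\tilde y}$. We also write $\rho$ for the multiplicative map $Y_{\tilde y}\mapsto Y_{\rho(\tilde y)}$.

A \emph{dominant monomial} $m$ is a finite product of functions $Y_y$. There is a simple module $L(m)$ generated by a vector $v$ which is killed by the $x^+$, and on which $\phi^\pm$ act by the two expansions of $m$. These are the simple finite dimensional modules of type $1$ in the untwisted and twisted cases \cite{CP4}. They are the simple integrable highest weight modules in the toroidal case \cite{Mi,H1}.

Let $\lambda_i$ be the number of factors of $m$ over $i\in I$. The \emph{weight} of $m$ is $\lambda=(\lambda_i)_{i\in I}$. We identify it with the highest weight $\sum_i\lambda_i\Lambda_i$ of $L(m)$. In type $A_{2n}^{(2)}$ the spin weight $\Lambda_n$ has to be replaced by $2\Lambda_n$ in this sum.

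The module $L(m)$ is graded by $\lambda-Q^+$. We set
$$c(m,\beta)=\dim L(m)_{\lambda-\beta},\qquad
\ch(m)=\sum_{\beta\in Q^+}c(m,\beta)\,t^\beta\in\ZZ[[t_i]]_{i\in I}.$$
The $q$-character $\chi_q(L(m))$ is the sum, with multiplicities, of the generalized eigenvalues of $\phi^\pm$. They are Laurent monomials in the $Y_y$ \cite{FR,H3}.

For a dominant monomial $\tilde m$ on $\tilde X$, we write $\tch(\tilde m)$ and $\tilde\chi_q(\tilde m)$ for the corresponding series of the untwisted algebra of $\Delta$. If $\Delta=A_\infty$, each coefficient is computed in any sufficiently large finite interval. We put $\pi(t_j)=t_{Gj}$. A term $t^{\tilde\beta}$ occurs in $\tch(\tilde m)$ only if each connected component of $\supp\tilde\beta$ meets the support of $\tilde m$. Hence $\pi(\tch(\tilde m))$ is well defined.

Finally, for $k\geq1$ and $y$ in $X$ or $\tilde X$, the \emph{string} of length $k$ centered at $y$ is
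$$S_k(y)=Y_{q^{1-k}y}Y_{q^{3-k}y}\cdots Y_{q^{k-1}y}.$$

\section{Minimal affinizations and main results}\label{main}

\subsection{Definitions}

An \emph{affinization} of $\lambda$ is a module $L(m)$ with $m$ of weight $\lambda$. Let $[L:\mu]$ be the multiplicity in $L$ of the simple $\U_q(\Glie_0)$-module of highest weight $\mu$. Two affinizations are \emph{equivalent} if they have the same multiplicities.

\begin{defi}[\cite{C}]
We write $L\leq L'$ if for each $\mu$ either $[L:\mu]\leq[L':\mu]$, or $[L:\nu]<[L':\nu]$ for some $\nu>\mu$. An affinization is \emph{minimal} if its class is minimal for this order.
\end{defi}

Call a series $F=\sum F_\beta t^\beta$ \emph{positive} if $F\neq0$ and $F_\beta>0$ for every minimal element $\beta$ of $\{\beta\mid F_\beta\neq0\}$.

\begin{lem}\label{order}
\begin{enumerate}
\item For $m,m'$ of the same weight, $L(m)<L(m')$ if and only if $\ch(m')-\ch(m)$ is positive.
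\item Let $\tilde F$ be a positive series in the $t_j$ $(j\in\Delta)$ with finitely many terms over each $t^\beta$. Then $\pi(\tilde F)$ is positive.
\end{enumerate}
\end{lem}

\demo (1) The definition says that $L'$ has the larger multiplicity at each maximal weight where the two multiplicities differ. Simple characters are unitriangular with respect to the weights. So these maximal weights, and the differences there, are the same for multiplicities of simple modules and for dimensions of weight spaces.

(2) Let $\beta$ be minimal among the images of the exponents of $\tilde F$. Every exponent of $\tilde F$ over $\beta$ is then minimal, so $t^\beta$ has a positive coefficient in $\pi(\tilde F)$. Every exponent of $\pi(\tilde F)$ is greater than or equal to such a $\beta$.\qed

\subsection{The untwisted classification}

Let $\tilde\lambda\neq0$ be a dominant weight of $\Delta$ whose support $j_1,\dots,j_s$ lies, in this order, on a path. A \emph{chain} of weight $\tilde\lambda$ is a monomial
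\begin{equation}\label{chain}
\prod_{k=1}^sS_{\tilde\lambda_{j_k}}(j_k,a_k)\quad\text{with}\quad
\frac{a_{k+1}}{a_k}=q^{\varepsilon\left(\tilde\lambda_{j_k}+\tilde\lambda_{j_{k+1}}+\operatorname{dist}(j_k,j_{k+1})\right)},
\end{equation}
where the sign $\varepsilon=\pm1$ does not depend on $k$.

\begin{thm}[\cite{CP2}, see also {\cite[Theorem 3.1]{Mo}}]\label{CP}
In the untwisted case, the minimal affinizations of such a weight $\tilde\lambda$ are the modules whose highest monomial is a chain. They are all equivalent. In type $A$ they are simple as modules over the quantum group of finite type.
\end{thm}

\begin{cor}\label{least}
Let $\Delta$ be of finite type or of type $A_\infty$. Let $\tilde m_0$ be a chain and $\tilde m$ a dominant monomial of the same weight. Then $\tch(\tilde m)-\tch(\tilde m_0)$ is zero if $\tilde m$ is a chain, and is positive otherwise.
\end{cor}

\demo In finite type there are finitely many classes of affinizations of a given weight, so the unique minimal class is the least one. In type $A_\infty$, apply Theorem \ref{CP} to each finite interval containing the support. The difference has nonnegative coefficients, and it vanishes exactly when $\tilde m$ is a chain.\qed

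\subsection{Main results}

From now on we are in the twisted or the toroidal case, and $\lambda\neq0$. We call $\lambda$ \emph{exceptional} if we are in the toroidal case and $\supp\lambda$ consists of two adjacent nodes.

\begin{defi}
A \emph{section} for $\lambda$ is a path $P$ of $\Delta$ which maps injectively to $I$, whose image contains $\supp\lambda$, and whose ends map into $\supp\lambda$. If $\lambda$ is exceptional, we also require that $P$ has two nodes.

Let $\tilde\lambda_P$ be the weight supported on $P$ which lifts $\lambda$. A \emph{chain on $P$} is a monomial $\rho(\tilde m)$ where $\tilde m$ is a chain of weight $\tilde\lambda_P$.
\end{defi}

In the twisted case the section is unique up to $G$. In the toroidal case, a support with $s\geq2$ nodes cuts the cycle into $s$ pieces, and a section omits one of them.

\begin{thm}\label{twisted}
Let $\U$ be a twisted quantum loop algebra and $P$ a section for $\lambda$. An affinization $L(m)$ of $\lambda$ is minimal if and only if $m$ is a chain on $P$. All minimal affinizations of $\lambda$ are equivalent.
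\end{thm}

\begin{thm}\label{toroidal}
Let $\U$ be the quantum toroidal algebra of $\mathfrak{gl}_n$, with $n\geq3$ and generic parameters. An affinization $L(m)$ of $\lambda$ is minimal if and only if $m$ is a chain on some section for $\lambda$. Two such modules are equivalent if and only if their sections are conjugate under $G$. Hence the number of classes of minimal affinizations is $1$ if $\lambda$ is exceptional, and $|\supp\lambda|$ otherwise.
\end{thm}

For example, if $n=4$, the weights $\Lambda_0+\Lambda_1$, $\Lambda_0+\Lambda_2$ and $\Lambda_0+\Lambda_1+\Lambda_2$ have one, two and three classes respectively.

\section{Preliminary results}\label{prel}

\subsection{A residue formula}

Let $\beta\in Q^+$ have height $N$. Let $R_\beta$ be the space of regular functions on the union of the components $X_{i_1}\times\cdots\times X_{i_N}$ of $X^N$ with $\alpha_{i_1}+\cdots+\alpha_{i_N}=\beta$. We write $\Res_y$ for the sum of all residues in $y\in X$, taken with the form $dz/z$ and with the other variables generic.

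For $f,f'\in R_\beta$ set
\begin{equation}\label{form}
B(f',f)=\sum_{\tau\in\mathfrak S_N}\Res_{y_{\tau(N)}}\cdots\Res_{y_{\tau(1)}}\;
f'(y_{\tau(1)},\dots,y_{\tau(N)})\,f(y_1,\dots,y_N)\,H_\tau,
\end{equation}
where
$$H_\tau=\prod_{a=1}^N m(y_a)\prod_{a>b,\ a\prec b}g(y_a,y_b)^{-1}.$$
Here $a\prec b$ means that $a$ comes before $b$ in the list $\tau(1),\dots,\tau(N)$.

\begin{prop}\label{rank}
The number $c(m,\beta)$ is the rank of $B$. This also holds in the untwisted case.
\end{prop}

\demo The weight space is spanned by the constant terms $v_f$ of
$$f(y_1,\dots,y_N)\,x^-(y_N)\cdots x^-(y_1)v\qquad(f\in R_\beta).$$
As $L(m)$ is simple, a vector of this space is zero if and only if every product of $x^+$ of total weight $\beta$ kills it.

Apply one operator $x^+(f')$ to $v_f$. By \eqref{rel2} we get a sum over $a$, in which $x^-(y_a)$ is replaced by $\phi^+(y_a)-\phi^-(y_a)$. By \eqref{rel1}, the series $\phi^\pm(y_a)$ act there by the two expansions of
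$$m(y_a)\prod_{b<a}g(y_a,y_b)^{-1}.$$
The difference of the constant terms of the two expansions of a rational function is the sum of its residues in $\CC^*$. So the $a$-th term is a vector of the same form, whose function is obtained from $f$ by one residue in $y_a$. After $N$ steps we obtain $B(f',f)v$, up to a nonzero factor depending only on $\beta$.\qed

\begin{lem}\label{local}
\begin{enumerate}
\item The number $c(m,\beta)$ depends only on the factors of $m$ over $\supp\beta$. It does not change if all these factors are rescaled by the same scalar.
\item If no edge of $I$ joins $\supp\beta_1$ and $\supp\beta_2$, and these sets are disjoint, then $c(m,\beta_1+\beta_2)=c(m,\beta_1)c(m,\beta_2)$.
\item If $\lambda_i>0$, then $c(m,\alpha_i)\geq1$, with equality if and only if the factors of $m$ over $i$ form a string.
\end{enumerate}
\end{lem}

\demo Point (1) is clear from \eqref{form}. In (2), $g=1$ between the two groups of variables. So for any two ways of interleaving the groups, $B$ is the tensor product of the forms attached to $\beta_1$ and $\beta_2$.

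For (3), the rank of $\Res f'fm$ is the number of poles of $m$ on $X_i$, counted with multiplicity. If $u(y)$ is the exponent of $Y_y$ in $m$, this number is $\sum_{y\in X_i}\max(u(y)-u(q^2y),0)$. It equals $1$ exactly for a string.\qed

\subsection{Unfolding}

Let $m=\rho(\tilde m)$. We call the lift $\tilde m$ \emph{admissible} if, for all factors $Y_{j,a}$ and $Y_{k,b}$ of $\tilde m$, we have $\omega^la/b\notin q^\ZZ$ whenever $\sigma^l\neq1$.

Every dominant monomial has an admissible lift: choose representatives for the cosets of $q^\ZZ\omega^\ZZ$ in $\CC^*$, and lift each factor so that its parameter is a representative times a power of $q$. By \eqref{generic}, a lift whose parameters all lie in one coset of $q^\ZZ$ is admissible. This applies to chains.

\begin{prop}\label{fold}
If $\tilde m$ is an admissible lift of $m$, then
$$\ch(m)=\pi(\tch(\tilde m))\quad\text{and}\quad\chi_q(L(m))=\rho(\tilde\chi_q(\tilde m)).$$
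Moreover $\rho$ is injective on the monomials of $\tilde\chi_q(\tilde m)$.
\end{prop}

\demo Let $\Omega\subset\tilde X$ be the set of points whose parameter is a power of $q$ times the parameter of a factor of $\tilde m$. If $y,y'\in\Omega$ and $\gamma\neq1$, the parameters of $\gamma y$ and $y'$ have a ratio outside $q^\ZZ$. In particular $\rho$ is injective on $\Omega$.

We first localize \eqref{form}. Each iterated residue is a finite sum of integrals over small tori centered at points $p\in X^N$, with radii decreasing in the order in which the residues are taken. Each integral depends only on finite jets of $f$ and $f'$. In each variable, the poles are poles of $m$ or of some $g(\,\cdot\,,y_b)^{-1}$. So only points of $\rho(\Omega)^N$ contribute.

Regular functions realize arbitrary jets at finitely many points. Hence the rank of $B$ does not change if we replace $R_\beta$ by the direct sum of the rings of germs at the points of $\rho(\Omega)^N$. A germ at $p$ pairs only with germs at permutations of $p$. So $B$ becomes a direct sum of forms $B_D$, indexed by multisets $D$ in $\rho(\Omega)$. By \eqref{rel1}, the block $B_D$ contributes its rank to the generalized eigenvalue $m\prod_{y\in D}g(\,\cdot\,,y)^{-1}$. The same discussion applies to the untwisted form $\tilde B$ of $\tilde m$.

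Let $\tilde D\subset\Omega$ be the lift of $D$. As $\rho$ is a local isomorphism, we may identify germs upstairs and downstairs. Then
$$m=\tilde m\,\psi,\qquad g(y,y')=\tilde g(y,y')\,\frac{h(y,y')}{h(y',y)},$$
where
$$\psi(y)=\prod_{\gamma\neq1}\tilde m(\gamma y),\qquad h(y,y')=\prod_{\gamma\neq1}\zeta(\gamma y,y').$$
By the property of $\Omega$, the functions $\psi$ and $h$ are holomorphic and nonzero near $\Omega$ and $\Omega^2$ respectively. Checking each pair of indices, we find
$$\frac{H_\tau}{\tilde H_\tau}=\prod_a\psi(y_a)\,\frac{\prod_{a\prec b}h(y_b,y_a)}{\prod_{a>b}h(y_a,y_b)}
=\frac{\Theta'(y_{\tau(1)},\dots,y_{\tau(N)})}{\Theta(y_1,\dots,y_N)},$$
with $\Theta=\prod_{a>b}h(y_a,y_b)$ and $\Theta'=\Theta\prod_a\psi(y_a)$. These two functions are invertible germs and do not depend on $\tau$. Therefore
$$B_D(f',f)=\tilde B_{\tilde D}(\Theta'f',\Theta^{-1}f),$$
and the two blocks have the same rank. Summing over $D$ gives both formulas. The monomials of $\tilde\chi_q(\tilde m)$ involve only points of $\Omega$, which gives the last assertion.\qed

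\subsection{Linked arcs}

A \emph{string monomial} of weight $\lambda$ is a monomial
$$m=\prod_{i\in\supp\lambda}S_{\lambda_i}(y_i)\qquad(y_i\in X_i).$$
An \emph{arc} is a path of $I$ which joins two distinct nodes of $\supp\lambda$ and contains no other node of $\supp\lambda$. We call an arc \emph{proper} if the subgraph of $I$ induced on its nodes is the arc itself. The only arc which is not proper is the long arc of an exceptional weight. In particular, all arcs in the image of a section are proper.

Let $A$ be an arc with ends $i,i'$ and with $\ell$ edges. We say that $A$ is \emph{linked} for $m$ if there is a lift of $A$ to $\Delta$, with lifts $(j,a)$ and $(j',a')$ of $y_i$ and $y_{i'}$ at its ends, such that
$$a'/a=q^{\pm(\lambda_i+\lambda_{i'}+\ell)}.$$
Any arc can be made linked by rescaling one of its two points.

We need the following untwisted fact.

\begin{lem}[\cite{CP2}, {\cite[Section 6.4]{H2}}]\label{typeA}
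In type $A_{\ell+1}$, let $\tilde m=S_k(1,a)S_{k'}(\ell+1,a')$. The coefficient of $t_1\cdots t_{\ell+1}$ in $\tch(\tilde m)$ is $\ell+1$ if $a'/a=q^{\pm(k+k'+\ell)}$, and is $\ell+2$ otherwise. Its coefficient in the product of the characters of the two strings is $\ell+2$.
\end{lem}

\begin{lem}\label{arc}
Let $A$ be a proper arc and let $m$ range over the string monomials of weight $\lambda$.
\begin{enumerate}
\item For $\beta<\alpha_A$, the number $c(m,\beta)$ does not depend on $m$.
\item There is an integer $K_A$, independent of $m$, such that $c(m,\alpha_A)=K_A-1$ if $A$ is linked for $m$, and $c(m,\alpha_A)=K_A$ otherwise.
\end{enumerate}
\end{lem}

\demo If $\beta<\alpha_A$, each connected component of $\supp\beta$ contains at most one node of $\supp\lambda$. So (1) follows from Lemma \ref{local}.

For (2) we may assume that $m=SS'$ is the product of the two strings at the ends of $A$. The series $K=\ch(S)\ch(S')$ does not depend on $m$. Let $K_A$ be its coefficient at $\alpha_A$. Choose an admissible lift $\tilde m=\tilde S\tilde S'$. If $A$ is linked, take the lift which shows this; it is admissible. By Proposition \ref{fold},
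$$K-\ch(m)=\pi(\tilde F),\qquad\text{where }\tilde F=\tch(\tilde S)\,\tch(\tilde S')-\tch(\tilde m).$$

An exponent over $\alpha_A$ is the sum of the simple roots in a subset $J\subset\Delta$ which maps bijectively onto $A$. If no connected component of $J$ contains both nodes of $\tilde m$, the corresponding coefficient of $\tilde F$ is zero, by the untwisted case of Lemma \ref{local}.

Otherwise, since $A$ is proper, $J$ is a lift of $A$ whose ends are the two nodes of $\tilde m$. There is at most one such $J$, because $\Delta$ is a tree. By Lemma \ref{typeA}, its coefficient in $\tilde F$ is $1$ if the parameters of $\tilde m$ have the ratio required for a link, and $0$ otherwise. This proves (2).\qed

\begin{lem}\label{glue}
Let $P$ be a section and $m_0$ a chain on $P$. Let $m$ be a string monomial of weight $\lambda$ for which all arcs in the image of $P$ are linked. Then either $m$ is a chain on $P$ and $\ch(m)=\ch(m_0)$, or $L(m)>L(m_0)$.
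\end{lem}

\demo Lift these arcs one after the other. Two lifts of the same point $y_i$ differ by an element of $G$. So we can translate the lift of each arc in order that it starts at the point where the previous one ends. We obtain a lift of the image of $P$, and after one more translation we may assume that it is $P$.

This gives a lift $\tilde m$ of $m$ of weight $\tilde\lambda_P$, with all parameters in one coset of $q^\ZZ$. So $\tilde m$ is admissible. The result follows from Corollary \ref{least}, Proposition \ref{fold} and Lemma \ref{order}.\qed

\section{Proof of the main results}\label{proofs}

\subsection{Chains are minimal}\label{suff}

Chains on a section $P$ all have the same character, by Corollary \ref{least} and Proposition \ref{fold}. Let $m_0$ be one of them and suppose that $L(m)<L(m_0)$. Then $F=\ch(m_0)-\ch(m)$ is positive.

The constant term of $F$ is zero, so the coefficient of each $t_i$ is nonnegative. By Lemma \ref{local}(3), $m$ is a string monomial.

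Let $A$ be an arc in the image of $P$. By Lemma \ref{arc}(1), $F$ has no term $t^\beta$ with $\beta<\alpha_A$. So its coefficient at $\alpha_A$ is nonnegative. As $A$ is linked for $m_0$, Lemma \ref{arc}(2) shows that it is linked for $m$.

Lemma \ref{glue} now gives $L(m)\geq L(m_0)$, a contradiction. Hence $L(m_0)$ is minimal.

\subsection{Reduction to linked arcs}\label{red}

Conversely, let $L(m)$ be minimal. Suppose that the factors of $m$ over some $i\in\supp\lambda$ do not form a string. Let $m'$ be obtained by replacing them with a string of length $\lambda_i$. By Lemma \ref{local}, every term of $\ch(m)-\ch(m')$ is divisible by $t_i$, and the coefficient of $t_i$ is positive. So $L(m')<L(m)$, a contradiction.

Thus $m$ is a string monomial. By Lemma \ref{glue}, it remains to find a section all of whose arcs are linked for $m$. If $|\supp\lambda|=1$ there is nothing to prove. In the other cases we use the following observation.

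\begin{lem}\label{improve}
Let $m,m'$ be string monomials of weight $\lambda$. Let $\mathcal A$ be a nonempty set of proper arcs which are linked for $m'$ but not for $m$. Suppose that $c(m,\beta)=c(m',\beta)$ whenever $\supp\beta$ contains no arc of $\mathcal A$. Then $L(m')<L(m)$.
\end{lem}

\demo Every exponent of $\ch(m)-\ch(m')$ is at least $\alpha_A$ for some $A\in\mathcal A$. By Lemma \ref{arc}, the coefficient at each such $\alpha_A$ is $1$. So the difference is positive.\qed

\subsection{Twisted types}

Number the nodes of the path $I$ in order. Suppose that the arc $A$ with ends $i<i'$ is not linked for $m$. Rescale all the points $y_k$ with $k\geq i'$ by the same scalar, chosen so that $A$ becomes linked. Call the result $m'$.

A connected subset of $I$ which does not contain $A$ cannot contain both a node $k\leq i$ and a node $k\geq i'$. By Lemma \ref{local}, $c(m,\beta)=c(m',\beta)$ whenever $\supp\beta$ does not contain $A$. Lemma \ref{improve} then contradicts the minimality of $L(m)$. So all arcs are linked.

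With Section \ref{suff}, and since the section is unique up to $G$, this proves Theorem \ref{twisted}.\qed

\subsection{Toroidal type}

Suppose first that $\lambda$ is exceptional, with support $\{i,i'\}$. Let $A$ be the edge joining $i$ and $i'$. If $A$ is not linked, rescale $y_{i'}$ so that it becomes linked. By Lemma \ref{local}(1), this does not change $c(m,\beta)$ unless $\supp\beta$ contains both $i$ and $i'$. Lemma \ref{improve} gives a contradiction, so $A$ is linked, as required.

Now suppose that $\lambda$ is not exceptional and that $s=|\supp\lambda|\geq2$. There are $s$ arcs, and they are all proper. Lift an arc $A$ to an interval $[j,j']$ of $\ZZ$, and let $(j,a)$ and $(j',a')$ be the lifts of its two points. The ratio $r_A=a'/a$ does not depend on the lift. Going once around the cycle, we get
\begin{equation}\label{holonomy}
\prod_Ar_A=\omega\notin q^\ZZ.
\end{equation}
So there is an arc $E$ with $r_E\notin q^\ZZ$. We claim that all other arcs are linked.

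Let $\mathcal A$ be the set of arcs other than $E$ which are not linked, and suppose that $\mathcal A\neq\emptyset$. The arcs of $\mathcal A\cup\{E\}$ cut $\supp\lambda$ into groups of consecutive nodes. The arcs other than $E$ form a path. So we can rescale each group by a scalar in such a way that every arc of $\mathcal A$ becomes linked. Call the result $m'$. By \eqref{holonomy}, $r_E\notin q^\ZZ$ for $m'$ as well.

Let $\beta$ be such that $\supp\beta$ contains no arc of $\mathcal A$. We check that $c(m,\beta)=c(m',\beta)$. By Lemma \ref{local}(2) we may assume that $J=\supp\beta$ is connected. It is a proper subset of the cycle, so it lifts to an interval of $\ZZ$ which is neither adjacent to nor meets any of its translates. Hence \eqref{form} is the untwisted formula of type $A$ for this interval. There are two cases.
\begin{itemize}
\item If $J$ does not contain $E$, it meets at most one group. Lemma \ref{local}(1) gives the equality.
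\item If $J$ contains $E$, the factors over $J$ split into two parts, one on each side of $E$. Each part lies in a single group, so its parameters lie in one coset of $q^\ZZ$. The two cosets are distinct, both for $m$ and for $m'$. In this situation the simple module is the tensor product of the simple modules of the two parts (see for example \cite{C2}). The character of each factor is invariant under rescaling, which gives the equality.
\end{itemize}
Lemma \ref{improve} now contradicts the minimality of $L(m)$. So every arc other than $E$ is linked, and these are the arcs of a section. By Section \ref{red}, $m$ is a chain on this section.

It remains to separate the classes. For a chain on the section omitting $E$, we have $r_E\in\omega q^\ZZ$ by \eqref{holonomy}, so $E$ is not linked. For a chain on a section omitting another arc, $E$ is linked. By Lemma \ref{arc}, the two characters differ at $\alpha_E$. With Section \ref{suff}, this proves Theorem \ref{toroidal}.\qed

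\section{Applications and further possible developments}\label{appl}

\subsection{Characters in type $A$}

A module is \emph{thin} if all monomials of its $q$-character have multiplicity $1$. It is \emph{special} if exactly one of these monomials is dominant.

Suppose that $\Delta$ is of type $A_N$ or $A_\infty$. Let $m$ be a chain on a section $P$. List the nodes $j$ of $P$ as $c_1\geq\cdots\geq c_k$, each node being repeated $(\tilde\lambda_P)_j$ times.

A \emph{tableau} is a family of integers $T(p,e)$, indexed by $1\leq e\leq k$ and $p\leq c_e$, which is strictly increasing in $p$ and weakly increasing in $e$. In type $A_N$ we take $p\geq1$ and $1\leq T(p,e)\leq N+1$. In type $A_\infty$ we require that $T(p,e)=p$ for $p\ll0$.

\begin{cor}\label{chars}
For $\U$ of type $A_{2n-1}^{(2)}$, of type $A_{2n}^{(2)}$, or toroidal, every minimal affinization is thin and special. With the above notation,
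$$\ch(m)=\sum_T\ \prod_{p,e}\pi\left(t_p\,t_{p+1}\cdots t_{T(p,e)-1}\right),$$
where the sum is over all tableaux.
\end{cor}

\demo Untwisted minimal affinizations of type $A$ are thin and special (see \cite[Section 3.3]{H2} and the earlier references given there). By Theorem \ref{CP}, their characters are sums over semistandard tableaux. These facts pass to $A_\infty$ by taking large intervals. Now apply Proposition \ref{fold}.\qed

In the toroidal case, modules with such characters occur in \cite{FJMM,FM}. Theorem \ref{toroidal} shows that the minimal ones are those whose unfolded weight is supported on a section.

In the twisted case, identify $\lambda$ with the partition having $\lambda_i$ columns of height $i$. It has at most $n$ rows. By Corollary \ref{chars}, the minimal affinization has the character of the restriction to $\Glie_0$ of the simple $\mathfrak{sl}_{N+1}$-module of highest weight $\lambda$. Littlewood's restriction rule \cite{L} gives the following.

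\begin{cor}
Let $L$ be a minimal affinization of $\lambda$ in twisted type $A$. Then
$$[L:\mu]=\sum_\nu c^\lambda_{\mu,\nu},$$
where the $c^\lambda_{\mu,\nu}$ are Littlewood-Richardson coefficients. The sum is over the partitions $\nu$ with even columns in type $A_{2n-1}^{(2)}$, and with even rows in type $A_{2n}^{(2)}$.
\end{cor}

\subsection{Other twisted types}

Proposition \ref{fold} also shows that a twisted minimal affinization is thin, or special, exactly when the untwisted module of its chain is. For example, the module of type $D_4$ with highest monomial $Y_{1,q^3}Y_{1,q^5}Y_{2,1}$ is not special \cite[Section 3.3]{H2}. This monomial is a chain. So there are minimal affinizations of types $D_4^{(2)}$ and $D_4^{(3)}$ which are not special.

\subsection{Remaining cases}

Our proof of Theorem \ref{toroidal} uses the genericity of $d$ in an essential way. If $\omega=q^{\pm(2k+n)}$ with $k=\sum_i\lambda_i$, all arcs of the cycle can be linked at once, and the argument based on \eqref{holonomy} fails. We do not classify minimal affinizations when a nontrivial power of $d$ lies in $q^\ZZ$. Nor do we treat toroidal algebras of other types, or the untwisted weights of types $D$ and $E$ which vanish at the branch node.

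\end{document}
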